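\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Br}{\operatorname{Br}}
\newcommand{\ram}{\operatorname{ram}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}

\title[Henselian splitting fields]{Distinguishing division algebras by henselian splitting fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krashen and McKinnie bounded the number of division algebras over $k(t)$ with the same finite splitting fields
as a given algebra of prime period, in terms of the corresponding numbers over $k$. We give a short proof of
their theorem, in which ramification is detected one Galois automorphism at a time. It uses neither Jacobians
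nor valuations on division algebras.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Amitsur \cite{Am}, the splitting fields of a central division algebra determine the subgroup
it generates in the Brauer group. The splitting fields of finite degree carry less information, and one may
ask how many algebras they fail to tell apart. For algebras of prime period different from the characteristic,
Krashen and McKinnie \cite[Theorem~2.2]{KM} showed that finiteness of this number passes from a field $k$ to
$k(t)$, with an explicit bound. It follows, for instance, that a quaternion algebra over $\Q(t)$ is determined
by its finite splitting fields. This note gives a simpler proof of their theorem.

The proof in \cite{KM} constructs covers of $\PP^1$ on which a Brauer class becomes constant. It uses
Riemann--Roch, the Brauer group of a Jacobian and the Merkurjev--Suslin theorem. A second approach, through
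maximal subfields, began with Garibaldi--Saltman \cite{GaSa} and Rapinchuk--Rapinchuk \cite{RR}. The work
closest to this note is that of Chernousov--Rapinchuk--Rapinchuk \cite[Theorem~3.3]{CRR}, who prove the
analogous bound for maximal subfields. To compare the ramification of two algebras, they pass to a completion
by approximation and extend the valuation to the underlying division algebras. They then combine a centralizer
argument with the structure theorems that relate the ramification character to the value group and to the
center of the residue algebra \cite[Lemmas~2.3 and~2.5]{CRR}. Some of these steps are the price of assuming
only that the maximal subfields agree, a setting we do not treat, but it is the theory of valued division
algebras that drives the argument. Srimathy's short proof of the period $2$ case of their result
\cite[\S5]{Sr} quotes the same lemmas.

We keep the outline common to \cite{KM} and \cite{CRR}: a class over $k(t)$ is determined by its ramification
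and one specialization, so it is enough to control each of these. The two local statements that do this,
Theorems~\ref{specialization} and~\ref{ramification}, are essentially known over complete fields; see
\cite[Lemma~2.5]{CRR} and \cite[\S3]{Sr}. What appears to be new is the way the ramification is compared.
Whether a character vanishes at an automorphism $g$ can be tested over the fixed field of $g$, and such a
field has no Brauer group to interfere with the test unless it is real closed. This observation replaces both
the geometry in \cite{KM} and the theory of valued division algebras in \cite{CRR}. We also specialize at
$t=0$ whether or not the class ramifies there, using the standard residual Brauer class (see \cite{Sa}), so
that finite fields $k$ need no separate treatment.

\section{Statement of results}

Throughout, $p$ is a prime. For a field $K$, we write $G_K$ for its absolute Galois group and $\Br(K)\{p\}$
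for the $p$-primary part of its Brauer group.

\begin{defn}
Two classes $\alpha,\beta\in\Br(K)$ are \emph{equivalent}, written $\alpha\equiv\beta$, if they are split by
the same finite extensions of $K$. As in \cite{KM}, the set of all classes in $\Br(K)$ equivalent to $\alpha$
is denoted by $\|\alpha\|$.
\end{defn}

The trivial extension shows that only $0$ is equivalent to $0$. Moreover, an algebraic extension of $K$ splits
a class exactly when one of its finite subextensions does. Hence
\begin{equation}\label{base change}
\alpha\equiv\beta\quad\Longrightarrow\quad\alpha_E\equiv\beta_E\quad\text{for every algebraic extension }E/K.
\end{equation}

\begin{thm}[Krashen--McKinnie]\label{main}
Let $k$ be a field of characteristic different from $p$, let $\alpha\in\Br(k(t))[p]$, and let $r$ be the
number of closed points of $\PP^1_k$ at which $\alpha$ ramifies. There is a class $s(\alpha)\in\Br(k)[p]$ such
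that
\[\#\|\alpha\|\le(p-1)^r\cdot\#\|s(\alpha)\|.\]
In particular:
\begin{enumerate}
\item if $\#\|a\|\le N$ for every $a\in\Br(k)[p]$, then $\#\|\alpha\|\le N(p-1)^r$;
\item if $\|a\|$ is finite for every $a\in\Br(k)[p]$, then $\|\alpha\|$ is finite.
\end{enumerate}
\end{thm}

We recall the two classical facts about ramification that will be used. Let $X(K)$ be the group of continuous
characters $G_K\to\Q_p/\Z_p$. For $\chi\in X(K)$ and $f\in K^*$, let $(\chi,f)\in\Br(K)\{p\}$ be the class of
the associated cyclic algebra. This symbol is bilinear and commutes with extension of scalars.

Let $F$ be a henselian discretely valued field with uniformizer $\pi$, whose residue field $\kappa$ has
characteristic different from $p$. Brauer classes and characters over $\kappa$ have canonical unramified lifts
to $F$, which we denote by the same letters. Lifting commutes with extensions of such valued fields. Witt's
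theorem says that the map
\begin{equation}\label{witt}
\Br(\kappa)\{p\}\oplus X(\kappa)\longrightarrow\Br(F)\{p\},\qquad a\oplus\chi\longmapsto a+(\chi,\pi),
\end{equation}
is an isomorphism, and $\chi$ is the \emph{ramification} of the class $a+(\chi,\pi)$. See \cite[\S1.4]{CTS} or
\cite[Part~I, \S7]{GMS}. (The theorem is often stated for complete fields. This makes no difference, because
$F$ and its completion have the same absolute Galois group.)

Taking $F$ to be the henselization of $k(t)$ at a closed point $x\in\PP^1_k$ gives the homomorphism
$\ram_x\colon\Br(k(t))\{p\}\to X(\kappa(x))$. Faddeev's theorem says that a class killed by every $\ram_x$
comes from $\Br(k)\{p\}$; see \cite[6.9.3]{GiSz}.

Theorem~\ref{main} reduces to the following two local statements. In both, $F$, $\pi$ and $\kappa$ are as
above, and
\[\alpha=a+(\chi,\pi),\qquad\beta=b+(\psi,\pi)\]
are classes in $\Br(F)\{p\}$, decomposed according to \eqref{witt}.

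\begin{thm}[Compare specializations]\label{specialization}
If $\alpha\equiv\beta$, then $a\equiv b$ in $\Br(\kappa)$.
\end{thm}

\begin{thm}[Compare ramification]\label{ramification}
If $\alpha\equiv\beta$, then $\ker\chi=\ker\psi$.
\end{thm}

These are proved in Sections~\ref{sec specialization} and~\ref{sec ramification}. We first deduce the main
theorem from them.

\begin{proof}[Proof of Theorem~\ref{main}]
Restrict a class to the henselization of $k(t)$ at $t=0$, and take its first component in \eqref{witt} with
$\pi=t$. This defines a homomorphism $s\colon\Br(k(t))\{p\}\to\Br(k)\{p\}$ which is the identity on classes
coming from $k$. In particular $s(\alpha)\in\Br(k)[p]$. By Faddeev's theorem, the homomorphism
\[\beta\longmapsto\bigl(s(\beta),\,(\ram_x\beta)_x\bigr)\]
is injective on $\Br(k(t))\{p\}$.

Let $\beta\in\|\alpha\|$. The index of $\alpha$ is a power of $p$, so some extension of $p$-power degree
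splits $\alpha$, and hence $\beta$. Thus $\beta$ is $p$-primary. Henselizations are algebraic extensions, so
by \eqref{base change} the two classes remain equivalent over each of them. Theorem~\ref{specialization} gives
$s(\beta)\in\|s(\alpha)\|$, and Theorem~\ref{ramification} shows that $\ram_x\beta$ has the same kernel as
$\ram_x\alpha$ for every $x$. This leaves $p-1$ possibilities for $\ram_x\beta$ at each of the $r$ points
where $\ram_x\alpha$ has order $p$, and forces $\ram_x\beta=0$ elsewhere. The bound follows.
\end{proof}

\begin{rem}
We have counted equivalent classes $\beta$ of every period. If one prefers to count only $p$-torsion classes,
over both $k$ and $k(t)$, the same proof applies, since $s$ is a homomorphism.
\end{rem}

\section{Distinguishing specializations via roots of a uniformizer}\label{sec specialization}

\begin{lem}[Make $\pi$ a power]\label{power}
For every finite extension $\ell/\kappa$ and every $n\ge1$, there is a finite extension $E/F$ with residue
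field $\ell$ in which $\pi$ is an $n$-th power.
\end{lem}

\begin{proof}
Start with $F(\sqrt[n]{\pi})$, which is totally ramified and so has residue field $\kappa$. Write
$\ell/\kappa$ as a tower of simple extensions, and at each step adjoin a root of a monic lift of the minimal
polynomial. The new residue field contains the prescribed one, and equals it because the residue degree is at
most the degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{specialization}]
Let $\ell/\kappa$ be finite. Choose $n\ge1$ with $n\chi=n\psi=0$, and take $E$ as in Lemma~\ref{power}. By
bilinearity, $(\chi,\pi)$ and $(\psi,\pi)$ vanish over $E$, so $\alpha_E$ and $\beta_E$ are the lifts of
$a_\ell$ and $b_\ell$. Lifting is injective by \eqref{witt} applied to $E$. Therefore
\[a_\ell=0\iff\alpha_E=0\iff\beta_E=0\iff b_\ell=0.\qedhere\]
\end{proof}

\section{Distinguishing ramification via procyclic subgroups}\label{sec ramification}

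\begin{lem}[Trivial or real closed]\label{procyclic}
Let $\kappa$ be a field of characteristic different from $p$ such that $G_\kappa$ is a quotient of $\Z_p$.
Then either $\Br(\kappa)\{p\}=0$ or $\kappa$ is real closed.
\end{lem}

\begin{proof}
If $G_\kappa$ is trivial or isomorphic to $\Z_p$, it is a free pro-$p$ group, so
$\Br(\kappa)[p]=H^2(G_\kappa,\mu_p)=0$. Otherwise $G_\kappa$ is finite and nontrivial, and a field with this
property is real closed by the Artin--Schreier theorem \cite{AS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ramification}]
Suppose that the kernels differ. By symmetry we may assume that $\chi(g)=0$ and $\psi(g)\ne0$ for some
$g\in G_\kappa$. The closed subgroup generated by $g$ is the product of its Sylow subgroups, and $\psi$
vanishes on those belonging to primes other than $p$. Its Sylow $p$-subgroup $P$, which is a quotient of
$\Z_p$, therefore satisfies $\chi|_P=0$ and $\psi|_P\ne0$.

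The unramified extension of $F$ corresponding to $P$ may be infinite, but it is still henselian and discretely
valued, with uniformizer $\pi$. By \eqref{base change} we may replace $F$ by this extension. We then have
\[G_\kappa=P,\qquad\alpha=a,\qquad\beta=b+(\psi,\pi),\qquad\psi\ne0.\]
By \eqref{witt}, $\beta\ne0$. Since $\alpha\equiv\beta$, it follows that $a\ne0$, so $\kappa$ is real closed
by Lemma~\ref{procyclic}.

Now $\psi$ must be the character of $\kappa(\sqrt{-1})/\kappa$, and the only nonzero element of $\Br(\kappa)$
is the class $(\psi,-1)$ of Hamilton's quaternions. Thus $b=(\psi,\varepsilon)$ for some $\varepsilon=\pm1$,
and $\beta=(\psi,\varepsilon\pi)$. Theorem~\ref{specialization}, applied with the uniformizer
$\varepsilon\pi$, gives $a\equiv0$. This contradicts $a\ne0$.
\end{proof}

\begin{rem}
The last paragraph of the proof is needed only when $p=2$ and the residue field is formally real. In that case
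unramified extensions alone do not suffice: over $\R((\pi))$, the quaternion algebras $(-1,-1)$ and $(-1,\pi)$
have the same unramified splitting fields, but only the second is ramified.
\end{rem}

\end{document}
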